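# WIGNER'S TIME DELAY BEYOND THE ENTROPY BARRIER: MEAN SQUARE CONVERGENCE OF THE PERIODIC ORBIT SUM

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Periodic orbit theory represents quantum observables as sums over classical trajectories. In a chaotic system the number of trajectories grows exponentially with their length, and their amplitudes need not decay fast enough to compensate. For scattering in the plane the outcome depends on one number $\delta$, half the dimension of the trapped set of the bounce map. Gutzwiller's sum converges absolutely for $\delta<1/2$ and fails to do so for $\delta>1/2$. This is the entropy barrier.

Eckhardt (1993) studied Wigner's time delay for three disks on both sides of the barrier. He summed the semiclassical series by a cycle expansion, computed its correlation and structure functions, and interpreted them by the diagonal approximation. Two questions remained open. Does the series describe the exact quantum time delay? And may the interference between different orbits be discarded?

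Later work on time delay correlations has used random matrices (Lehmann et al 1995) or formal orbit sums (Vallejos et al 1998, Kuipers and Sieber 2008). Wirzba (1999) compared the exact and semiclassical determinants for disks. Rigorous trace formulas (Guillemin and Melrose 1979) apply after a smoothing that removes the long orbits. Ikawa's (1988) construction controls all orbits, but only for $\delta<1/2$. Beyond the barrier, Vacossin (2024) proved that a strip below the real axis is free of resonances at high energy, and Dyatlov and Guillarmou (2013) bounded the fluctuations of the scattering phase on manifolds by powers of the wavenumber. As far as I know, no earlier result shows that the time delay has finite variance when $\delta>1/2$.

Below I prove that for $\delta<3/5$ the orbit sum converges in mean square to the exact time delay, without any resummation. The correlation function then has a high energy limit, to which only orbits of equal length contribute. The obstacles are fixed, and neither randomness nor any assumption on their length spectrum is needed.

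Some of the tools have a history. The matrix $G$ used below is a form of the operator in the fractal uncertainty principle (Dyatlov and Zahl 2016), whose Hilbert–Schmidt norm underlies the resonance bounds of Dyatlov (2019). Averaging over frequency to count resonances goes back to Naud (2014). For hyperbolic surfaces, Soares (2023) obtained in this way a density exponent that corresponds to the second bound in (19). Here one counting estimate controls both short and long orbits, and this yields the time delay itself.

## WIGNER'S TIME DELAY

Let $O_1,\dots,O_J$, $J\ge3$, be compact convex obstacles in the plane, with smooth boundaries of positive curvature and Dirichlet conditions. I assume the no-eclipse condition: the convex hull of any two obstacles misses all the others. In units of length the time delay is
$$\tau(k)=\frac1{2i}\,\partial_k\ln\det S(k).$$
Its smooth part $\tau_0$ is the sum of the delays of the obstacles taken one at a time, and $\tau_f=\tau-\tau_0$.

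An oriented primitive periodic orbit $p$ has length $L_p$, $n_p$ reflections and monodromy matrix $M_p$. Let $\Lambda_p>1$ be the modulus of the expanding eigenvalue. Then $\delta<1$ is the abscissa of convergence of $\sum_p\Lambda_p^{-s}$. The orbit sum, cut off by instability, is
$$\tau_X(k)=\sum_{p,\ r\ge1:\ \Lambda_p^r\le X}\frac{(-1)^{rn_p}L_p}{|\det(1-M_p^r)|^{1/2}}\cos(krL_p).$$
Write $\langle f\rangle_K=K^{-1}\int_K^{2K}f(k)\,dk$. The main result is the following.

*For every such configuration and every $s>\max(\delta,1/2)$ there is a constant $C$ such that, for all large $K$ and $1\le X\le K^3$,*
$$\big\langle(\tau_f-\tau_X)^2\big\rangle_K\le C\big(X^{5s/3-1}+K^{5s-3}\big).\tag{1}$$

For $\delta<3/5$ both exponents can be made negative. For $\delta\ge3/5$, (1) bounds the growth of the variance by $K^{5\delta-3+\epsilon}$.

The proof rests on three published facts. Let $H_j(k)$ map data on $\partial O_j$ to the outgoing solution of the Helmholtz equation outside $O_j$ alone. Define $\mathcal M$ on $\bigoplus_jL^2(\partial O_j)$ by $\mathcal M_{jj}=0$ and $\mathcal M_{ij}f=-H_jf|_{\partial O_i}$, and put $D(k)=\det(1-\mathcal M(k))$. For $y\in\partial O_j$ and $x\in\partial O_i$ let
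$$e=\frac{x-y}{|x-y|},\qquad c_y=e\cdot\nu(y),\qquad c_x=-e\cdot\nu(x),$$
where $\nu$ is the outward normal.

**(A)** For real $k>0$ one has $\tau_f=-\operatorname{Im}D'/D$ (Hanisch, Strohmaier and Waters 2022). Their operator $Q\tilde Q^{-1}$ is $1-\mathcal M$.

**(B)** For bounded $\operatorname{Im}k$ and large $\operatorname{Re}k$, $\mathcal M$ is holomorphic. Its kernel is smooth, with derivatives bounded by powers of $|k|$. Its semiclassical wave front set lies over the pairs with $c_y\ge0$, and the momenta at $x$ and $y$ are the tangential components of $e$. Where $c_x,c_y>0$ the kernel has a complete asymptotic expansion
$$\mathcal M_{ij}(x,y)\sim-\Big(\frac k{2\pi i|x-y|}\Big)^{1/2}e^{ik|x-y|}\Big(c_y+\frac{b_1(x,y)}k+\cdots\Big).\tag{2}$$
See Gérard (1988, Appendix II) and Nonnenmacher, Sjöstrand and Zworski (2014, §6).

**(C)** There are $\gamma,k_0>0$ such that no resonance has $\operatorname{Re}k\ge k_0$ and $\operatorname{Im}k\ge-\gamma$ (Vacossin 2024, Theorem A).

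By (C), $D$ has no zeros in that region. Indeed, if $f=\mathcal Mf$, then $\sum H_jf_j$ is outgoing and vanishes on the boundary, so it is zero. Each $H_jf_j$ then continues through $O_j$ to an outgoing solution on the whole plane, and hence vanishes.

From now on fix $s$ with $\max(\delta,1/2)<s<1$. Since $s$ can be lowered slightly, it suffices to prove (1) with arbitrarily small losses in the exponents. The symbols $c,C$ denote positive constants, and $\asymp$ means equality up to such constants.

## ORDER AMONG THE ORBIT LENGTHS

Consider a polygon that arrives at a point of one obstacle from a second and leaves towards a third, possibly equal to the second. By the no-eclipse condition and compactness, its unit directions satisfy
$$|e_{\rm in}-e_{\rm out}|\ge8c_0\tag{3}$$
for some $c_0>0$. In particular, every reflection between two such flights has $\cos\varphi\ge4c_0$, where $\varphi$ is the angle of incidence.

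One consequence of convexity will be used repeatedly. Let $F$ be convex on $O_j$, with bounded derivatives and $|\nabla F|\ge c$. Its minimum lies at a unique boundary point $z_*$, where $\nabla F$ is a negative multiple of $\nu$. With primes denoting derivatives along the boundary,
$$F''(z_*)\asymp1,\qquad |F'(z)|\ge c'|z-z_*|\quad\text{wherever }\nabla F(z)\cdot\nu(z)\le-c.\tag{4}$$
The first relation comes from the curvature of the boundary. The second follows from $0\ge\nabla F(z)\cdot(z_*-z)$ and $\nu(z)\cdot(z-z_*)\ge c|z-z_*|^2$.

A *word* $w=(w_0,\dots,w_n)$, with $w_i\ne w_{i+1}$, has $|w|=n$ flights. The product $uv$ is defined when $u$ ends where $v$ starts, the common letter being written once. For $y\in O_{w_0}$ and $x\in O_{w_n}$, let $L_w(x,y)$ be the least length of a polygon from $y$ to $x$ with intermediate vertices in $O_{w_1},\dots,O_{w_{n-1}}$. This is a convex problem, so $L_w$ is convex. By (3) the minimizer is the unique billiard path with this itinerary, the two end obstacles being treated as transparent.

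I recall the usual distortion estimates and why they hold. In the arclengths of the reflection points, the Hessian of the length is tridiagonal, bounded and uniformly positive. Its inverse therefore decays exponentially away from the diagonal. Differentiating the reflection law shows that all derivatives of the reflection points, and of $\nabla L_w$, with respect to $x,y$ are bounded uniformly in $w$. It also shows that the influence of an endpoint decays exponentially along the path.

Let $W_w(x,y)$ be the width at $x$, per unit opening angle, of a fan of rays issuing from $y$. It is the upper right entry of the product of the flight and reflection matrices
$$\begin{pmatrix}1&\ell\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\q&1\end{pmatrix},\qquad q=\frac{2\times\text{curvature}}{\cos\varphi},$$
and $\|\nabla_x\nabla_yL_w\|=1/W_w$. Let $\Lambda_w$ be the maximum of $1$ and of the widths of all subwords of $w$, over all endpoints. It cannot decrease when $w$ is extended at either end. The exponential decay and the positivity of the matrices give
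$$W_w\asymp\Lambda_w,\qquad\Lambda_{uv}\asymp\Lambda_u\Lambda_v,\qquad ce^{c|w|}\le\Lambda_w\le Ce^{C|w|}.$$

A closed word ($w_0=w_n$) is the $r$-fold traversal of an orbit $p$ with a marked reflection. There are $n_p$ such words for each pair $(p,r)$. Put
$$L[w]=rL_p,\qquad g_w=(-1)^{|w|}|\det(1-M_p^r)|^{-1/2}.$$
Then $\Lambda_w\asymp\Lambda_p^r\asymp g_w^{-2}$. Any word can be closed by adding at most two letters, so $\sum_w\Lambda_w^{-s}$ converges and
$$\#\{w:\Lambda_w\le Y\}\le CY^s.\tag{5}$$

Suppose that $u,u'$ share a suffix $v$. Their directions of arrival at a common point $x$ satisfy
$$|\nabla_xL_u(x,y)-\nabla_xL_{u'}(x,y')|\le C/\Lambda_v,\tag{6}$$
*and the left side is at least $c/\Lambda_v$ if $v$ is preceded by different letters in $u$ and $u'$.* For the upper bound, both vectors are of the form $\nabla_xL_v(x,z)$, whose derivative in $z$ is $O(1/\Lambda_v)$. For the lower bound, follow the fan between the two rays backwards from $x$. If its opening angle is $\alpha/\Lambda_v$ with $\alpha$ small, it stays transversal at every reflection of $v$ and emerges with spread $O(\alpha)$ in position and direction. By the no-eclipse condition, two such rays cannot go on to different obstacles. The same statements hold for prefixes.

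Fix a point $o_j$ in each obstacle and set
$$\phi_w(x)=L_w(x,o_{w_0}),\qquad\psi_w(y)=L_w(o_{w_n},y),\qquad l_w=L_w(o_{w_n},o_{w_0}).$$
Integration of the mixed derivative gives
$$L_w(x,y)=\phi_w(x)+\psi_w(y)-l_w+O(1/\Lambda_w).\tag{7}$$
If $w$ ends and $b$ starts on $O_j$, define $\Phi(w,b)=\min_{O_j}(\phi_w+\psi_b)$.

The essential point is that $\Phi$ is not additive, and that the defect is bounded from below. Let $w,w'$ diverge before a common suffix $v$, and let $b,b'$ diverge after a common prefix $v'$. If $v$ and $v'$ have at least $m_0$ flights, with $m_0$ a large constant, then
$$|\Phi(w,b)-\Phi(w',b)-\Phi(w,b')+\Phi(w',b')|\asymp\frac1{\Lambda_v\Lambda_{v'}}.\tag{8}$$
To see this, interpolate by the convex functions
$$F_{\sigma\sigma'}=(1-\sigma)\phi_w+\sigma\phi_{w'}+(1-\sigma')\psi_b+\sigma'\psi_{b'},\qquad0\le\sigma,\sigma'\le1.$$
By (6) their gradients are within $O(e^{-cm_0})$ of $\nabla(\phi_w+\psi_b)$. Hence (4) applies, and at the minimizer $z_*$ all four rays are uniformly transversal to the boundary. Implicit differentiation gives
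$$\partial_\sigma\partial_{\sigma'}\min F_{\sigma\sigma'}=-\frac{(\phi_{w'}-\phi_w)'\,(\psi_{b'}-\psi_b)'}{F_{\sigma\sigma'}''}\bigg|_{z_*}.$$
By transversality and (6), the modulus of this expression is $\asymp1/(\Lambda_v\Lambda_{v'})$. Being continuous, it has constant sign. Integration over the unit square proves (8).

Call a word an *$N$-block* if $\Lambda_w\asymp N$, with fixed constants. Put two words in the same *class* if their first $m_0$ and their last $m_0$ flights agree. The number of classes is finite. Equation (8) yields the counting estimate on which the rest depends.

*Let $f$ be any real function on $N$-blocks. The number of triples $(w,b,b')$ of $N$-blocks, with $b,b'$ in the same class and*
$$|\Phi(w,b)-\Phi(w,b')+f(b)-f(b')|\le C/N,\tag{9}$$
*is $O(N^{2s}\log N)$, uniformly in $f$.*

For the proof, group the pairs $(b,b')$ by the dyadic size $\rho$ of $\Lambda_{v'}$, where $v'$ is their longest common prefix. By (5) each group contains $O(N^s(N/\rho)^s)$ pairs. It suffices to show that each pair admits $O(\rho^s)$ solutions $w$.

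This is trivial if $\rho\asymp N$. Otherwise take two solutions $w,w'$ in the same class and subtract their inequalities, so that $f$ drops out. By (8), their longest common suffix has $\Lambda_v\ge cN/\rho$. The same holds trivially if one is a suffix of the other. Thus all solutions in one class share a suffix of instability at least $cN/\rho$. What precedes that suffix has instability $O(\rho)$, and (5) leaves $O(\rho^s)$ choices. Summing over the $O(\log N)$ groups completes the proof.

The first application is a mean value estimate. For $|a_w|\le1$ and $1\le Y\le CK^3$,
$$\Big\langle\Big|\sum_{w\text{ closed},\ Y\le\Lambda_w<2Y}a_we^{ikL[w]}\Big|^2\Big\rangle_K\le CY^{5s/3}\log(2Y).\tag{10}$$
We may assume that $Y$ is large. Put $N=Y^{1/3}$ and cut each word once and for all into three $N$-blocks, $w=w'bw''$. The closed length is a minimum over the three junction points, so (7) gives
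$$L[w'bw'']=\Phi(w',b)+\Phi(b,w'')+\Phi(w'',w')-l_{w'}-l_b-l_{w''}+O(1/N).$$
Apply the Cauchy–Schwarz inequality in $w'$, $w''$ and the class of $b$. This costs a factor $O(N^{2s})$. Next, majorize the indicator of $[K,2K]$ by $\omega(k/K)$, where $\omega\ge0$ and $\hat\omega$ is supported in $[-1,1]$. The remaining mean square is then at most a constant times the number of quadruples $(w',w'',b,b')$, with $b,b'$ in one class, such that
$$|L[w'bw'']-L[w'b'w'']|\le1/K\le C/N.$$
For fixed $w''$ this implies (9) with $f(b)=\Phi(b,w'')-l_b$. There are therefore $O(N^{3s}\log N)$ quadruples, which proves (10).

Since $g_w^2\asymp1/Y$, (10) accounts for the first term in (1). It says nothing useful about instabilities much larger than $K^3$. For these the wave equation itself has to be used.

## THE TRANSFER OPERATOR

Fix small $\epsilon,\eta>0$ and work on the line $k=\xi+i\eta$, with $\xi\asymp K$. Constants may depend on $\epsilon$ and $\eta$. A quantity is *negligible* if it is $O(K^{-m})$ for every $m$.

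Let $\chi$ be smooth, with values in $[0,1]$, zero below $c_0$ and one above $2c_0$. Write $\mathcal M=T+R_1+R_2$ by multiplying the kernel by
$$\chi(c_y)\chi(c_x),\qquad1-\chi(c_y),\qquad\chi(c_y)(1-\chi(c_x)),$$
respectively. Thus $T$ is a transfer operator of the kind introduced by Bogomolny (1992), but with all corrections in $1/k$ retained.

In a product of two of these operators, (B) forces the tangential momenta to agree at the intermediate point, and it forces the second flight to leave outwards. By (3), both flights then have $\cos\varphi\ge4c_0$ there. Hence $R_1Z$ and $ZR_2$ are negligible in trace norm for $Z=T,R_1,R_2$. It follows that
$$(1-R_1)(1-T)(1-R_2)=1-\mathcal M+\text{negligible}.$$
Moreover $R_1$ and $R_2$ have zero trace and negligible squares. So $1-R_1$ and $1-R_2$ have polynomially bounded inverses, and their determinants are $1$ up to negligible terms.

For fixed $m$, (2) shows that $T^m$ is a Fourier integral operator quantizing $m$ steps of the bounce map, which is injective. Therefore $(T^m)^*T^m$ is pseudodifferential. Each step contributes at most $(c_y/c_x)e^{-2\eta|x-y|}$ to its principal symbol. The cosines telescope, and the symbol is at most $c_0^{-1}e^{-c\eta m}$. Choosing $m$ large gives $\|T^m\|\le1/2$ for large $K$, and so
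$$\|T^n\|\le Ce^{-cn}\quad\text{for all }n.\tag{11}$$
Consequently, for a suitable branch of the logarithm and a large constant $A$,
$$\ln D(k)=-\sum_{n\le A\log K}\frac{\operatorname{tr}T^n}n+O(K^{-10}).\tag{12}$$

Put $T_u=T_{u_nu_{n-1}}\cdots T_{u_1u_0}$. For $|u|\le A\log K$ its kernel is
$$T_u(x,y)=(K/\Lambda_u)^{1/2}a_u(x,y)e^{i\xi L_u(x,y)}+\text{negligible},\qquad|\partial^\alpha a_u|\le(\log K)^{C_\alpha}.\tag{13}$$
The amplitude is supported where the first and last flights have $\cos\varphi\ge c_0$ at the endpoints. This is the familiar ray expansion for logarithmic times (Ikawa 1988; Nonnenmacher and Zworski 2009, §4). The argument is as follows.

Appending a flight of length $\ell$ to $u$ produces an integral over the junction point $z$, with the convex phase $F(z)=L_u(z,y)+|x-z|$. On the support of the cutoffs, $\nabla F\cdot\nu\le-2c_0$. By (4) the only stationary point is the reflection point, and the stationary phase expansion is uniform in $u$. Near that point the cutoffs at $z$ equal one.

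The amplitude is thus transformed by a series $\sum_m\xi^{-m}\mathcal D_m$, where $\mathcal D_m$ is a differential operator of order $2m$ with uniformly smooth coefficients. If $\beta$ is the curvature of the incoming front, then $F''=\cos^2\varphi\,(1/\ell+\beta+q)$, while the width is multiplied by $1+\ell(\beta+q)$. Apart from the two end cutoffs, the factors $\mathcal D_0$ are therefore bounded above and below, and they build up the leading term
$$(-1)^{|u|}(k/2\pi i)^{1/2}\cos\varphi_0\;W_u^{-1/2}e^{ikL_u}.$$

After $n$ steps the coefficient of $\xi^{-m}$ is a sum of $O(n^m)$ terms, each with at most $2m$ derivatives. The reflection points have bounded derivatives, so each derivative of a product of $n$ factors costs only $O(n)$. This gives the bounds in (13). Finally, later steps amplify a remainder by at most $C^n\le K^{C'}$, with $C'$ independent of the order of the expansion. Remainders can therefore be made smaller than any power of $K$.

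For a closed word, one more stationary phase integral gives the trace. Its phase is $F(y)=L_w(y,y)$, and $F''=\cos^2\varphi\,|\det(1-M_p^r)|/W_w$ at the periodic orbit. Hence
$$\operatorname{tr}T_w=g_we^{ikL[w]}+O\big(\Lambda_w^{-1/2}K^{-1}\log^CK\big).\tag{14}$$

## THE LONG ORBITS

Now put $N=K^{1-\epsilon}$ and call a word *long* if $\Lambda_u\ge N$. Its *head* is its shortest long prefix, and its *tail* is its shortest long suffix. Heads and tails are $N$-blocks.

Call a closed word *deep* if it has the form $h_1h_2u$, with $h_1,h_2$ heads and $u$ long. This factorization is unique. Deep words have $\Lambda_w\ge cN^3$, and all other closed words have $\Lambda_w\le CN^3$. Let $B_j$ be the sum of $T_h$ over heads with $j$ flights, and let $Y_m$ be the sum of $T_u$ over long words with $m$ flights. Then $Y_m=\sum_jT^{m-j}B_j$, and the deep words contribute
$$\sum_{n_1+n_2+m=n}\operatorname{tr}(Y_mB_{n_2}B_{n_1})\tag{15}$$
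to $\operatorname{tr}T^n$. The aim is to bound these traces by a single matrix that describes a junction.

First, *if long words $u,u'$ have different tails, then $T_u^*T_{u'}$ is negligible.* This is clear if they end on different obstacles. Otherwise their longest common suffix $v$ has $\Lambda_v<N$. The kernel of the product is an integral over $x$ with phase $\xi\theta$, where $\theta=L_{u'}(x,y')-L_u(x,y)$. By (6), $|\theta'|\le C/\Lambda_v$ everywhere, and $|\theta'|\ge c/\Lambda_v$ on the support of the amplitudes.

All derivatives of $\theta'$ are uniformly bounded. The Landau–Kolmogorov interpolation inequality therefore improves their bounds to $O(K^{\epsilon/4}/\Lambda_v)$. Each integration by parts gains at least $K^{-\epsilon/2}$, which proves the claim. In the same way, $T_uT_{u'}^*$ is negligible if the heads differ.

Let $Z$ be any of the operators $B_j,Y_m$. Split it as $\sum Z_{th}$ according to tail $t$ and head $h$, and regard $\mathbf Z=(Z_{th})$ as a block matrix acting between direct sums of copies of $L^2$. Only polynomially many words occur. The two orthogonality relations, applied in turn, thus give $\|\mathbf Z\|=\|Z\|$ up to a negligible error.

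The matrix $\mathbf B_j$ has a bounded number of nonzero blocks in each row and column. By (13), each has norm at most $(K/N)^{1/2}\log^CK$. Together with (11) this shows
$$\|\mathbf B_j\|,\ \|\mathbf Y_m\|\le CK^\epsilon.\tag{16}$$

Each block is in effect of small rank. If $u$ has tail $t$ and head $h$, then by (6) the function $L_u(x,y)-\phi_t(x)-\psi_h(y)$ has first derivatives $O(1/N)$. By interpolation, its higher derivatives are $O(K^{\epsilon/4}/N)$. Each derivative of $e^{-i\xi\phi_t}T_ue^{-i\xi\psi_h}$ thus costs $O(K^{5\epsilon/4})$. In the orthonormal Fourier basis $e_\alpha$ of the boundary curves, its coefficients are negligible unless both indices are at most $Q=K^{2\epsilon}$ in modulus.

Put $\chi_t=\chi(-4\nu\cdot\nabla\phi_t)$ and $\chi_h=\chi(-4\nu\cdot\nabla\psi_h)$. For large $K$ these equal one on the support of $a_u$. For $|\alpha|,|\beta|\le Q$, let $U$ have columns $\chi_te^{i\xi\phi_t}e_\alpha$, and let
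$$(Vf)_{h\beta}=\int\chi_he^{i\xi\psi_h}\bar e_\beta\,f.$$
Then $Z=U\mathsf ZV$ up to a negligible kernel, where $\mathsf Z$ is the matrix of the Fourier coefficients just described. It arises from $\mathbf Z$ by unitary multiplications and orthogonal projections, so it also obeys (16).

With $G=VU$, the trace in (15) is $\operatorname{tr}(\mathsf Y_mG\mathsf B_{n_2}G\mathsf B_{n_1}G)$ up to a negligible error. Hölder's inequality for the Schatten norms $\|\cdot\|_p$, with $\frac12+\frac14+\frac14=1$, gives
$$|\operatorname{tr}(Y_mB_{n_2}B_{n_1})|^2\le CK^{6\epsilon}\,\|G\|_2^2\,\|G\|_4^4+\text{negligible}.\tag{17}$$

An entry of $G$ vanishes unless $t$ ends where $h$ starts. In that case
$$G_{h\beta,t\alpha}=\int\chi_t\chi_h\,e_\alpha\bar e_\beta\,e^{i\xi(\phi_t+\psi_h)}\,dz=\xi^{-1/2}e^{i\xi\Phi(t,h)}\,g(\xi),\qquad|\partial_\xi^lg|\le C_lK^{-l}.\tag{18}$$
This is stationary phase, justified by (4). The oscillation of $e_\alpha\bar e_\beta$ does no harm, because $Q\le K^{1/4}$ for small $\epsilon$. I claim that
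$$\|G\|_2^2\le CK^{2s-1+4\epsilon},\qquad\frac1K\int_{K/2}^{3K}\|G\|_4^4\,d\xi\le CK^{3s-2+9\epsilon}.\tag{19}$$

The first bound holds because there are $O(Q^2N^{2s})$ entries, each of size $O(K^{-1/2})$. For the second, the triangle inequality allows us to keep only the rows whose heads lie in one class. Expanding $\operatorname{tr}(GG^*)^2$ gives terms of size $O(K^{-2})$ with phases $\xi\Delta$, where
$$\Delta=\Phi(t,h)-\Phi(t,h')+\Phi(t',h')-\Phi(t',h).$$
Integrate against a smooth majorant of the interval, on the scale $K$. By (18), the terms with $|\Delta|>1/N$ are negligible, since $K/N=K^\epsilon$. For fixed $t'$, the condition $|\Delta|\le1/N$ is (9) with $f(h)=-\Phi(t',h)$. There remain $O(Q^4N^{3s}\log N)$ terms, and (19) follows.

Define the holomorphic function
$$\mathcal E(k)=\ln D(k)+\sum_{w\text{ closed, not deep}}\frac{g_w}{|w|}e^{ikL[w]},$$
taking $A$ large enough that all these words occur in (12). By (5), their errors in (14) add up to $O(K^{3s-5/2}\log^CK)$. The square of this is smaller than $K^{5s-3}$. The deep words give $O(\log^3K)$ traces of the form (17). Hence
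$$\frac1K\int_{K/2}^{3K}|\mathcal E(\xi+i\eta)|^2\,d\xi\le CK^{5s-3+20\epsilon}.\tag{20}$$

It remains to descend to the real axis. By (B), $\ln|D|\le\|\mathcal M\|_1\le CK^{c_1}$ in a fixed strip. By (11), $|\ln D|\le CK^{c_1}$ on the line $\operatorname{Im}k=\eta$. Since $D$ has no zeros above $\operatorname{Im}k=-\gamma$, the Borel–Carathéodory inequality extends this bound to $-\gamma/2\le\operatorname{Im}k\le\eta$. After increasing $c_1$, it also holds for $\mathcal E$. The exponent $c_1$ does not depend on $\epsilon$ or $\eta$.

The logarithm of $|e^{-z^2}|\,\langle|\mathcal E(\cdot+z)|^2\rangle_K^{1/2}$ is subharmonic in the rectangle
$$|\operatorname{Re}z|\le K/2,\qquad-\gamma/2\le\operatorname{Im}z\le\eta.$$
The function itself is controlled by (20) on the top side, is $O(K^{c_1})$ on the bottom side, and is negligible on the vertical sides. Comparing its logarithm with an affine function of $\operatorname{Im}z$ gives
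$$\langle|\mathcal E(\cdot+z)|^2\rangle_K\le CK^{5s-3+20\epsilon+8(c_1+1)\eta/\gamma}\qquad\text{for }|z|\le\eta.$$
By Cauchy's formula, the same bound holds for $\langle|\mathcal E'|^2\rangle_K$.

Finally, (A) says that for real $k$
$$\tau_f(k)=\sum_{w\text{ closed, not deep}}\frac{L[w]}{|w|}\,g_w\cos(kL[w])-\operatorname{Im}\mathcal E'(k).$$
The function $\tau_X$ is the same sum, taken over the words with $\Lambda_p^r\le X$. The two sums differ only in words with $c\min(X,N^3)\le\Lambda_w\le CK^3$, and the ratio $L[w]/|w|$ is bounded. By (10), a dyadic range $\Lambda_w\asymp Y$ has mean square $O(Y^{5s/3-1}\log 2Y)$. Adding these ranges by Minkowski's inequality, and taking $\epsilon$ and $\eta$ small, proves (1).

## CORRELATION FUNCTIONS

Assume now that $\delta<3/5$. Choose $s<3/5$ and put $a=1-5s/3>0$. For each distinct length $L$ of a closed orbit, collect the amplitudes into the finite sum
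$$c_L=\sum_{rL_p=L}\frac{(-1)^{rn_p}L_p}{|\det(1-M_p^r)|^{1/2}},$$
and let $c_L^X$ be the part with $\Lambda_p^r\le X$.

For $X'>X$, the limiting mean square of the trigonometric polynomial $\tau_{X'}-\tau_X$ is $\frac12\sum_L(c_L^{X'}-c_L^X)^2$. By (1) this is $O(X^{-a})$. Letting $X'\to\infty$ gives
$$\sum_L(c_L-c_L^X)^2\le CX^{-a}.\tag{21}$$
Thus $\sum c_L^2$ converges, and its tail decays exponentially in $L$.

Replace $\tau_f$ by $\tau_X$, let $K\to\infty$, and then let $X\to\infty$. The Cauchy–Schwarz inequality, with (1) and (21), shows that $\langle\tau_f\rangle_K\to0$ and that
$$C(\kappa)=\lim_{K\to\infty}\big\langle\tau_f(k-\kappa/2)\,\tau_f(k+\kappa/2)\big\rangle_K=\frac12\sum_Lc_L^2\cos(\kappa L),\tag{22}$$
locally uniformly in $\kappa$. The same approximation shows that the values of $\tau_f$ have a limiting distribution, with mean zero and finite variance $C(0)$.

The shortest orbits have two reflections, so their amplitudes are positive and $C(0)>0$. By (22), $C$ is then a nonzero almost periodic function with mean zero. It must take negative values, and it returns arbitrarily close to $C(0)$ at arbitrarily large $\kappa$. In particular, it cannot be a Lorentzian. The negative values that Eckhardt found in the semiclassical correlation function are therefore a property of the exact one as well.

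For the structure function, take a smooth window $\omega$ of compact support and average over its position. Convolution with $\omega(k')e^{-ik'\lambda}$ is bounded in mean square, uniformly in $\lambda$. Hence
$$\lim_{K\to\infty}\Big\langle\Big|\int\tau_f(k+k')\,\omega(k')e^{-ik'\lambda}\,dk'\Big|^2\Big\rangle_K=\frac14\sum_Lc_L^2\big(|\hat\omega(\lambda-L)|^2+|\hat\omega(\lambda+L)|^2\big),\tag{23}$$
uniformly for all real $\lambda$. All interference between unequal lengths has disappeared.

For generic obstacles the primitive lengths are rationally independent, apart from time reversal (Petkov and Stoyanov 1992). Equation (23) is then Eckhardt's diagonal sum, with the usual factor of two for orbits that do not retrace themselves. For symmetric obstacles the further degeneracies are contained in $c_L$. The convergence in (23) is in absolute error, so it does not determine the exponentially small tail in $\lambda$ at a fixed finite wavenumber.

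## RELATION TO THE THREE DISK SYSTEM

Take three disks of radius $R$ whose centres form an equilateral triangle of side $d$. They satisfy the no-eclipse condition for $d:R>4/\sqrt3$. Every flight has $\ell\ge d-2R$, and every reflection has $q\ge2/R$. Positivity of the flight and reflection matrices gives
$$\Lambda_p\ge\Lambda_0^{n_p},\qquad\Lambda_0=\frac dR-1+\sqrt{\Big(\frac dR-1\Big)^2-1}.$$
There are $O(2^n)$ closed words with $n$ flights, so $\delta\le\ln2/\ln\Lambda_0$. At $d:R=2.75$ one has $\Lambda_0>3.18>2^{5/3}$. Therefore (22) and (23) hold for every $d:R\ge2.75$. Numerically, the entropy barrier is crossed near $d:R=2.8$ (Gaspard and Rice 1989).

This elementary bound is wasteful. At $d:R=2.5$, the ratio used in Eckhardt's correlation plots, a hand evaluation of the five shortest symmetry reduced cycles gives instabilities of about $2.62$, $3.49$, $11.9$, $36.7$ and $38.2$. The cycle expansion to this order gives $\delta\approx0.59$. This suggests that his example is covered as well, but it is an estimate and not a proven bound.

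## CONCLUSIONS

Long orbits are built from shorter pieces, and their lengths are nearly additive. The cycle expansion exploits the smallness of the defect. The present argument exploits the lower bound (8) on it, which prevents too many lengths from clustering. This gives square summable amplitudes for $\delta<3/5$. Combined with flux conservation and the spectral gap, it also bounds the orbits that are too long to be resolved at the given wavenumber. The periodic orbit formula for the exact time delay, and the diagonal formula for its correlations, thus hold in a definite range beyond the entropy barrier.

Several questions remain. The convergence proved here is in mean square and not pointwise. Eclipsing obstacles and higher dimensions are not treated. Nor do I claim that $3/5$ is optimal. Some restriction on $\delta$ should be expected in any argument that uses hyperbolicity alone: on arithmetic hyperbolic surfaces, the length multiplicities used by Jakobson and Naud (2012) make the analogue of $\sum c_L^2$ diverge for $\delta>3/4$.
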